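\documentclass[reprint, aps, longbibliography, prl]{revtex4-2}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Mutual Linearity in Chemical Reaction Networks of Arbitrary Deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When one reaction of a mass-action network is controlled, any three stationary complex activities obey a fixed linear relation, provided the network has one linkage class and zero deficiency. We determine what becomes of this mutual linearity without those assumptions. With $\ell$ linkage classes and deficiency $\delta$, any $\ell+\delta+2$ activities obey a relation whose coefficients are spanning-forest polynomials independent of the control. Our main results are two converses, valid for bidirectional networks with generic rate constants. First, the three-term law holds if and only if an explicit reduction of the network has one linkage class and zero deficiency. Second, under a rank condition on the polytope of complexes, the number of independent activities is exactly $\bar\ell+\bar\delta+1$, where bars refer to the reduced network. The condition covers every connected graph with stoichiometry in general position, every fully connected network, and multisite phosphorylation, and it cannot be dropped. Mutual linearity thereby turns from a one-sided test of deficiency into a measurement of it.
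\end{abstract}

\maketitle

An inhibitor or a mutation may change one step of a biochemical network by orders of magnitude. Linear response does not reach that far, and the other rate constants are seldom known well enough to compute the new stationary state. Relations among observables that survive such a change are therefore useful: they can be calibrated with a few measurements, and their form carries information about the network that produced them.

Mutual linearity is a relation of this kind. In a jump process with one controlled transition, stationary currents~\cite{HDLP} and probabilities~\cite{BS} are affine functions of one another, with extensions to several controls~\cite{multi,invariants}. Harunari, Fiusa and Polettini~\cite{HFP} carried it to chemical reaction networks (CRNs), proving a three-term relation among the activities of complexes for one linkage class and zero deficiency. They proposed its violation as a signature of deficiency, and left nonzero deficiency open. Aslyamov and Esposito~\cite{AE} rederived the relation from complex balance. Liang~\cite{Liang} extended mutual linearity to population dynamics and isolated its mechanism: a control entering linear stationarity conditions along one direction adds at most one dimension to their solution space. In CRNs, linear combinations of the rate equations have long been used to obtain invariants and reject models~\cite{Karp,Harrington,DPS}.

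These arguments produce relations but cannot exclude further ones. Activities are monomials in the concentrations, so they fill only a curved part of the linear solution space, and that part may lie in a smaller subspace. Here we address this converse problem. Let $\rho$ be the least number of reference activities that determine all the others linearly as one reaction is controlled:
\begin{align*}
 \ell=1,\ \delta=0:\quad & \psi_a=\alpha\,\psi_b+\beta\,\psi_c,\\
 \text{any } \ell,\ \delta:\quad & \psi_a=\alpha_1\psi_{b_1}+\dots+\alpha_\rho\psi_{b_\rho}.
\end{align*}
The known mechanism gives $\rho\le\ell+\delta+1$, which we record with explicit coefficients (Theorem~\ref{t1}). For generic rate constants, we then find all bidirectional networks with $\rho=2$ (Theorem~\ref{t2}). They include networks of arbitrarily large deficiency that are not complex balanced. Finally, we obtain $\rho$ exactly, at any deficiency, under a condition that involves no rate constants (Theorem~\ref{t3}).

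\textit{Setup.} Consider $N$ species with concentrations $\mathbf x$, and $n_c$ distinct complexes $\mathbf y_c$, the columns of $\mathbf Y$, with activities $\psi_c=\mathbf x^{\mathbf y_c}\coloneqq\prod_i x_i^{Y_{ic}}$. A directed reaction $e$ has a source complex $c(e)$, a rate constant $k_e>0$ and a reaction vector $\mathbf v_e$, product minus source. Every reaction comes with its reverse. Mass action gives
\begin{equation}\label{dyn}
 \dot{\mathbf x}=\sum_e k_e\psi_{c(e)}\mathbf v_e=\mathbf{YK}\bpsi ,
\end{equation}
with $\mathbf K$ the weighted Laplacian of the graph of complexes. This graph has $\ell$ components, the $\mathbf v_e$ span a space $\mathcal S$ of dimension $s$, and $\delta=n_c-\ell-s$~\cite{Feinberg}.

We control both rate constants $r_\pm$ of one or more reactions, which may be bridges. Their vectors span a subspace $\mathcal C\subseteq\mathcal S$ of dimension $q\ge1$. Put $\sigma=s-q$, fix a linear surjection $\mathbf P:\mathcal S\to\mathbb R^\sigma$ with kernel $\mathcal C$, and define $\mathbf g_e=\mathbf P\mathbf v_e$ and the $\sigma\times n_c$ matrix $\B=\mathbf{PYK}$, so that
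\begin{equation}\label{B}
 \B\bpsi=\sum_e k_e\psi_{c(e)}\mathbf g_e .
\end{equation}
Controlled reactions have $\mathbf g_e=0$, so $\B$ does not depend on the control.

The \emph{stationary set} consists of all $\mathbf x>0$ that are stationary for some setting of the control, whatever the conserved quantities. It is nonempty~\cite{Boros}, and it is exactly the set of positive solutions of
\begin{equation}\label{stat}
 \B\bpsi(\mathbf x)=0 .
\end{equation}
Indeed, Eq.~\eqref{stat} says that the uncontrolled part of $\dot{\mathbf x}$ lies in $\mathcal C$. The controlled reactions can then cancel it, because at fixed $\mathbf x$ each of their currents $r_+\psi_m-r_-\psi_n$ can take any real value. We call a statement \emph{generic} if it holds for all uncontrolled rate constants outside a set of measure zero.

\textit{Mutual linearity.} Let $d=\ell+\delta+q$. For complexes $a_1,\dots,a_d$, let $\Delta_{a_1\dots a_d}$ be the determinant of the $n_c\times n_c$ matrix whose rows are the unit vectors $\mathbf e_{a_1},\dots,\mathbf e_{a_d}$ followed by the rows of $\B$.

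\begin{theorem}[Mutual linearity at any deficiency]\label{t1}
For all rate constants and any complexes $a_0,\dots,a_d$, the stationary activities satisfy
\begin{equation}\label{law}
 \sum_{i=0}^{d}(-1)^i\,\Delta_{a_0\dots\widehat{a_i}\dots a_d}\,\psi_{a_i}=0,
\end{equation}
where the hat marks an omitted index. The coefficients depend on neither the control nor the initial state. For a set $I$ of $d$ complexes,
\begin{equation}\label{forest}
 \Delta_I=\pm\sum_{\mathcal F}\det(\mathbf g_e)_{e\in\mathcal F}\prod_{e\in\mathcal F}k_e ,
\end{equation}
where $\mathcal F$ runs over spanning forests of uncontrolled reactions directed towards the roots $I$, and columns are ordered by source. At least one $\Delta_I$ is nonzero, and the corresponding $d$ activities determine all others.
\end{theorem}

\begin{proof}
The kernel of $\mathbf K$ has dimension $\ell$~\cite{Feinberg}, so its image consists of all vectors that sum to zero on each linkage class. Hence $\mathbf{YK}$ has image $\mathcal S$, $\B$ has rank $\sigma=n_c-d$, and some $\Delta_I\neq0$. By Eq.~\eqref{stat}, the square matrix with rows $(\mathbf e_{a_i},\psi_{a_i})$ and $(\B,0)$ annihilates $(\bpsi,-1)$. Expanding its determinant along the last column gives Eq.~\eqref{law}. Up to sign, $\Delta_I$ is the minor of $\B$ on the columns outside $I$. By Eq.~\eqref{B} and multilinearity, this is a sum over choices of one reaction leaving each such complex. A choice containing a cycle contributes zero, since the vectors along a cycle sum to zero. The remaining choices are the forests.
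\end{proof}

For $\ell=q=1$ and $\delta=0$, Eq.~\eqref{law} is the relation of Ref.~\cite{HFP} up to a common factor. Replacing the $\mathbf e_{a_i}$ by any fixed weight vectors extends it to observables linear in the activities, such as uncontrolled currents.

\textit{Oscillating and stochastic dynamics.} Equation~\eqref{law} also holds for averages, with the same coefficients. For any time-dependent or feedback control, Eq.~\eqref{dyn} gives $\B\int_0^t\bpsi\,dt'=\mathbf P[\mathbf x(t)-\mathbf x(0)]$. Time averages along bounded trajectories thus obey Eq.~\eqref{law} up to $O(1/t)$, as in the argument of Ref.~\cite{Liang} for populations. For stochastic kinetics with copy numbers $\mathbf n$ in a volume $\Omega$, write the propensities as $\Omega k_e\psi_{c(e)}(\mathbf n)$. In a stationary regime with finite mean copy numbers and propensities, the mean of $\mathbf P[\mathbf n(t)-\mathbf n(0)]$ equals both zero and $t\Omega\B\langle\bpsi\rangle$. No product-form distribution is needed.

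\textit{Frozen modules.} The bound $d$ overcounts if part of the network fixes its own activity ratios. To isolate that part, call a partition of the reactions \emph{independent} if $\mathcal S$ is the direct sum of the spans of its blocks. There is a finest such partition, which refines all others~\cite{Oxley}, and we call its blocks \emph{modules}. Two reactions share a module exactly when they occur in a minimal linear dependence among the $\mathbf v_e$. In particular, a reaction and its reverse do.

A family of modules is \emph{closed} if it contains no controlled reaction and, within each of its modules, any two complexes differ by a vector in the span of the whole family. A union of closed families is closed. We call the modules of the largest one \emph{frozen}, and denote their span by $\mathcal Z$. They are found by starting from all modules without a controlled reaction and repeatedly discarding those that violate the condition. Closed families play the role of the buffering structures of sensitivity analysis~\cite{OM,Hirono}, for ratios of activities.

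The \emph{reduced network} is obtained by deleting the frozen reactions and taking complexes modulo $\mathcal Z$. Its modules are the remaining ones, it has the same $q$, and by maximality none of its modules is frozen. We write $\bar\ell$ and $\bar\delta$ for its number of linkage classes and its deficiency.

To relate the two networks, choose a basis of $\mathbb Z^N$ that extends a basis of $\mathcal Z\cap\mathbb Z^N$. The corresponding monomials are coordinates $(\mathbf u,\mathbf w)$ on the positive orthant, with $\mathbf u$ belonging to $\mathcal Z$, and
\begin{equation}\label{split}
 \psi_c=\mathbf u^{\mathbf y'_c}\,\mathbf w^{\bar{\mathbf y}_c},
\end{equation}
where $\bar{\mathbf y}_c$ is the reduced complex. By independence, Eq.~\eqref{stat} splits into a condition for each frozen module and one for the rest. Within a frozen module $\bar{\mathbf y}_c$ is constant, so $\mathbf w$ cancels. This leaves $\dim\mathcal Z$ equations for $\mathbf u$ that involve only frozen rate constants. Their derivative with respect to these constants is surjective, so by Sard's theorem their solutions are generically isolated, hence finite in number. At each solution, the remaining condition is Eq.~\eqref{stat} for the reduced network, with rate constants $k_e\mathbf u^{\mathbf y'_{c(e)}}$. These are again generic by Fubini's theorem, because $\mathbf u$ does not depend on the unfrozen $k_e$. The reduced network may have parallel reactions and negative exponents, and all our arguments allow both.

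A \emph{branch} is a nonempty part of the stationary set on which $\mathbf u$ has a given value. A continuous sweep never leaves its branch, and without frozen modules the whole stationary set is one branch. We define $\rho$ as the dimension of the span of $\bpsi$ over a branch. By Eq.~\eqref{split}, it equals the corresponding dimension for the reduced network.

\textit{When three activities are enough.} The converse rests on the following lemma, which says that reduction has removed all rigidity. The idea is to require two states to satisfy Eq.~\eqref{stat} at once and to count the conditions that this places on the rate constants. Arguing with pairs of points is a classical route to irreducibility~\cite{Jouanolou}; see Ref.~\cite{Zhizhin} for criteria for sparse systems. The Jacobian statement is known~\cite{FHP}. The specific step here is to use bidirectionality to trace a failure of the count to a closed family.

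\begin{lemma}
Suppose that no module is frozen, and let $V$ be the set of solutions of Eq.~\eqref{stat} in $\mathbb T=(\mathbb C\setminus\{0\})^N$. Generically:
(i) the Jacobian of $\B\bpsi(\mathbf x)$ has rank $\sigma$ on $V$, and $V$ is irreducible;
(ii) no monomial $\mathbf x^{\boldsymbol\omega}$ with $0\neq\boldsymbol\omega\in\mathbb Z^N$ is constant on $V$;
(iii) a Laurent polynomial that vanishes on a nonempty open piece of the stationary set vanishes on $V$.
\end{lemma}

\begin{proof}
Let the $M$ uncontrolled rate constants $\mathbf k$ range over $\mathbb C^M$. Since the $\mathbf g_e$ span $\mathbb C^\sigma$, the pairs $(\mathbf x,\mathbf k)$ solving Eq.~\eqref{stat} form a vector bundle $\mathcal I$ over $\mathbb T$, and the derivative of $\B\bpsi$ in $\mathbf k$ is surjective. Sard's theorem gives the Jacobian statement, so $V$ is generically smooth of dimension $N-\sigma$. The projection $\mathcal I\to\mathbb C^M$ is dominant, since $V\neq\varnothing$ for positive $\mathbf k$.

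Let $\mathcal J$ be the set of $(\mathbf x,\mathbf z,\mathbf k)\in\mathbb T^2\times\mathbb C^M$ for which both $\mathbf x$ and the componentwise product $\mathbf{zx}$ solve Eq.~\eqref{stat}. Put $\zeta_c=\mathbf z^{\mathbf y_c}$. At fixed $(\mathbf x,\mathbf z)$ we have $2\sigma$ linear equations for $\mathbf k$. Their rank is $2\sigma-j$, where $j=j(\mathbf z)$ is the dimension of the space of pairs $(\mu,\nu)$ of complex linear forms on $\mathcal S$ that vanish on $\mathcal C$ and satisfy
\begin{equation}\label{munu}
 \mu(\mathbf v_e)=\zeta_{c(e)}\,\nu(\mathbf v_e)\quad\text{for all }e .
\end{equation}
As $\nu$ determines $\mu$, the admissible $\nu$ also form a space of dimension $j$. Taking spans over $\mathbb C$, let $\Lambda$ be spanned by all differences $\mathbf y_a-\mathbf y_b$ with $\zeta_a=\zeta_b$. We claim that
\begin{equation}\label{claim}
 j\ge1\quad\Longrightarrow\quad\dim\Lambda\ge j+1 .
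\end{equation}

Let $\mathcal E$ be the set of reactions on which some admissible $\nu$ is nonzero, and $\mathcal S_{\mathcal E}$ their span. None of them is controlled. For a reaction $a\to b$ in $\mathcal E$, Eq.~\eqref{munu} applied to it and to its reverse gives $\zeta_a=\zeta_b$. Thus $\mathcal S_{\mathcal E}\subseteq\Lambda$. The reactions outside $\mathcal E$ are annihilated by $j$ independent forms, so they span at most $s-j$ dimensions, and $\dim\mathcal S_{\mathcal E}\ge j$.

Suppose that $\dim\Lambda\le j$. Then $\mathcal S_{\mathcal E}=\Lambda$ has dimension $j$, the partition into $\mathcal E$ and its complement is independent, and the admissible $\nu$ restrict to all linear forms on $\mathcal S_{\mathcal E}$. By Eq.~\eqref{munu}, any dependence $\sum_{e\in\mathcal E}\alpha_e\mathbf v_e=0$ now implies $\sum_{e\in\mathcal E}\alpha_e\zeta_{c(e)}\mathbf v_e=0$. Hence $\mathbf v_e\mapsto\zeta_{c(e)}\mathbf v_e$ defines a linear map of $\mathcal S_{\mathcal E}$. Its eigenspaces form a direct sum, so splitting $\mathcal E$ by the value of $\zeta_{c(e)}$ keeps the partition independent. Therefore $\zeta_c$ is constant on the complexes of each module in $\mathcal E$, and their differences lie in $\Lambda=\mathcal S_{\mathcal E}$. This makes $\mathcal E$ a nonempty closed family, a contradiction that proves Eq.~\eqref{claim}.

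By Eq.~\eqref{claim}, the $\mathbf z$ with a given $j\ge1$ lie in finitely many subgroups of $\mathbb T$ of dimension at most $N-j-1$. The part of $\mathcal J$ above them has dimension at most
\[
 N+(N-j-1)+(M-2\sigma+j)<2N+M-2\sigma .
\]
Every component of $\mathcal J$ has dimension at least $2N+M-2\sigma$, because $\mathcal J$ is defined by $2\sigma$ equations. So every component meets the open part $j=0$, which is a vector bundle over an open subset of $\mathbb T^2$. It follows that $\mathcal J$ is irreducible, of dimension $2N+M-2\sigma$.

Let $L_0=\mathbb C(\mathbf k)$ and let $L$ be the function field of $\mathcal I$. Since $\mathcal J\cong\mathcal I\times_{\mathbb C^M}\mathcal I$, the ring $L\otimes_{L_0}L$ is a localization of its coordinate ring and has no idempotents other than $0$ and $1$. A finite extension $L_0\subsetneq L'\subseteq L$ would supply another one in $L'\otimes_{L_0}L'$. Thus $L_0$ is algebraically closed in $L$, which implies that the fiber $V$ is irreducible for all $\mathbf k$ outside a proper algebraic subset~\cite{EGA}. This proves (i).

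For (ii), the equation $\mathbf z^{\boldsymbol\omega}=1$ defines a proper closed subset of $\mathcal J$, since every $\mathbf z$ occurs at $\mathbf k=0$. Its generic fiber over $\mathbf k$ has dimension less than $2(N-\sigma)$, so it does not contain all pairs of points of $V$. There are only countably many $\boldsymbol\omega$.

For (iii), the implicit function theorem gives a holomorphic chart of $V$ around a positive point in which real parameters give positive points. A holomorphic function that vanishes for real parameters vanishes on the chart. A Laurent polynomial then vanishes on $V$ by irreducibility.
\end{proof}

\begin{theorem}[Characterization of the three-term law]\label{t2}
For every bidirectional mass-action network with generic rate constants, on every branch,
\begin{equation}\label{window}
 q+1\le\rho\le\bar\ell+\bar\delta+q,
\end{equation}
and $\rho=q+1$ if and only if $\bar\ell=1$ and $\bar\delta=0$. In particular, with one controlled reaction, every three activities obey a nontrivial linear relation independent of the control and of the initial state if and only if the reduced network has one linkage class and zero deficiency.
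\end{theorem}

\begin{proof}
We pass to the reduced network and drop the bars. Theorem~\ref{t1} gives the upper bound. Let $U$ be the span of the stationary $\bpsi$, and let $D\ge s$ be the dimension of the affine hull of the complexes. In logarithmic coordinates, $\mathbf x\mapsto\bpsi/\psi_1$ is a linear map with a kernel of dimension $N-D$. The stationary set is a manifold of dimension $N-\sigma$, so its image contains a manifold of dimension $D-\sigma$. The image lies in the affine space $\{\bpsi\in U:\psi_1=1\}$, whence
\begin{equation}\label{dim}
 \rho-1\ge D-\sigma\ge q .
\end{equation}
This proves Eq.~\eqref{window} and the ``if'' part.

Now suppose that $\rho=q+1$. Equality holds throughout Eq.~\eqref{dim}, so $D=s$ and the multiples of the stationary $\bpsi$ contain an open subset of $U$. Each coordinate $\psi_c$ is a nonzero linear form on $U$, and by (ii) and (iii) no two are proportional. Let $\gamma_c$ be integers with $\sum_c\gamma_c=0$ and $\sum_c\gamma_c\mathbf y_c=0$. Then
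\begin{equation}\label{product}
 \prod_c\psi_c^{\gamma_c}=1
\end{equation}
on that open subset, and so identically on $U$. Unique factorization of polynomials forces every $\gamma_c$ to vanish. The complexes are therefore affinely independent, so $n_c-1=D=s$, that is, $\ell+\delta=1$.
\end{proof}

The factorization step is the one used to describe linear spaces in toric varieties~\cite{IZ}. On its own it gives a test that needs no genericity. If the activities span a plane during a continuous sweep and no two of them stay proportional, then their multiples contain an open subset of that plane, and Eq.~\eqref{product} again forces affine independence, hence $\delta=0$.

\textit{Counting the independent activities.} Theorem~\ref{t2} determines $\rho$ whenever $\bar\ell+\bar\delta\le2$. To go further, let $\Pi$ be the convex hull of the reduced complexes. For a face $\Phi$ of $\Pi$, let $s_\Phi$ be the rank, in the reduced network, of the controlled reactions together with all reactions that have an endpoint in $\Phi$. Thus $s_\Pi$ is the full rank of that network.

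Faces describe extreme regimes in which some activities dominate all others. Restricting to a face removes degrees of freedom, but it may also remove stationarity conditions. We ask that it remove fewer conditions than degrees of freedom.

\begin{theorem}[Exact number of independent activities]\label{t3}
Suppose that every nonempty proper face $\Phi$ of $\Pi$ satisfies
\begin{equation}\label{face}
 s_\Pi-s_\Phi<\dim\Pi-\dim\Phi .
\end{equation}
Then, for generic rate constants, on every branch and on every nonempty open piece of it, the activities span exactly
\begin{equation}\label{exact}
 \rho=\bar\ell+\bar\delta+q
\end{equation}
dimensions.
\end{theorem}

The proof uses two standard facts. The ring spanned by the monomials whose exponents are the lattice points of a rational polyhedral cone is Cohen--Macaulay~\cite{Hochster}. In such a ring, an ideal of codimension $\sigma$ generated by $\sigma$ elements has no embedded components~\cite{BH}. This use of monomial rings goes back to Kouchnirenko~\cite{Kouchnirenko}, and related rank conditions on faces occur in root counting~\cite{Bihan}.

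\begin{proof}
Again pass to the reduced network, so that $s_\Pi=s$ and $\dim\Pi=D$. Introduce a variable $h$, and let $R$ be the complex span of the monomials in $(\mathbf x,h)$ whose exponents lie in the cone generated by the $(\mathbf y_c,1)$. This ring has dimension $D+1$. It is graded by the power of $h$, and its elements of degree zero are the constants. Let $\mathfrak a$ be the ideal generated by the $\sigma$ entries of $h\B\bpsi$, which have degree one. We show that $\mathfrak a$ is prime.

The variety of $R$ is the disjoint union of an origin and of one torus $O_\Phi$ of dimension $\dim\Phi+1$ for each nonempty face. On $O_\Phi$, the function $h\psi_c$ is nowhere zero if $\mathbf y_c\in\Phi$ and vanishes otherwise~\cite{CLS}. At a point of $O_\Phi$, Eq.~\eqref{B} therefore shows that $h\B\bpsi=0$ imposes $s_\Phi-q$ independent linear conditions on $\mathbf k$. For generic $\mathbf k$ and a proper face, the zero set of $\mathfrak a$ in $O_\Phi$ is thus empty or has dimension at most
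\[
 \dim\Phi+1-(s_\Phi-q)<D+1-\sigma ,
\]
by Eq.~\eqref{face}. The origin also has dimension less than $D+1-\sigma$. Every component of the zero set of $\mathfrak a$ has dimension at least $D+1-\sigma$, so every component meets the open torus $O_\Pi$.

The lattice points in the linear span of the cone form a direct summand of $\mathbb Z^{N+1}$. Hence the torus of $(\mathbf x,h)$ is the product of $O_\Pi$ and another torus, on which the generators of $\mathfrak a$ do not depend. By part (i) of the Lemma, they define a reduced and irreducible subvariety of $O_\Pi$ of codimension $\sigma$. So $\mathfrak a$ has a single minimal prime, of codimension $\sigma$, and agrees with it on $O_\Pi$. Having no embedded components, $\mathfrak a$ is prime.

Suppose now that $\boldsymbol\lambda\cdot\bpsi$ vanishes on an open piece of the stationary set. By (iii) it vanishes on $V$, so $h\boldsymbol\lambda\cdot\bpsi\in\mathfrak a$. As it has degree one, it is a combination of the generators with constant coefficients. Distinct monomials are linearly independent, so $\boldsymbol\lambda$ lies in the row space of $\B$. There are exactly $\sigma$ independent relations, and $\rho=n_c-\sigma=\ell+\delta+q$.
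\end{proof}

In the terminology of Ref.~\cite{Karp}, all control-independent linear invariants of the reduced network are then of type~1. For one linkage class, Eq.~\eqref{face} reads $s_\Phi>\dim\Phi$. Two broad classes of networks satisfy it and have no frozen module, so that $\rho=\delta+2$ with one controlled reaction.

The first consists of fully connected networks with \emph{any stoichiometry}. The vectors of a triangle of reactions are minimally dependent or all parallel, so there is a single module, which contains the control. The reactions within a face span $\dim\Phi$ dimensions, and a reaction leaving it adds one.

The second consists of networks on \emph{any connected graph} with $\delta\ge1$ and stoichiometry in general position, meaning that any $s$ edges containing no cycle have independent vectors. Any two edges lie in a spanning tree, and any $s+1$ of its $s+\delta$ edges are minimally dependent, so again there is a single module. Given a proper face, root a spanning tree outside it. The edges joining $\dim\Phi+1\le s$ of the face's complexes to their parents are independent, so $s_\Phi>\dim\Phi$.

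\textit{Multisite phosphorylation.} A kinase $E$ and a phosphatase $F$ act on a substrate with $p$ sites through
\begin{equation}\label{phos}
\begin{gathered}
 E+S_{i-1}\rightleftharpoons ES_{i-1}\rightleftharpoons E+S_i,\\
 F+S_i\rightleftharpoons FS_i\rightleftharpoons F+S_{i-1},
\end{gathered}
\end{equation}
for $i=1,\dots,p$. Here $n_c=4p+2$, $\ell=2$, $s=3p$ and $\delta=p$. The four reactions of each site form a module, and any three of them are independent. No module is frozen, because $E-F\notin\mathcal S$.

The complexes $E+S_i$ and $F+S_i$ form a prism over a simplex, and each intermediate adds an apex in a new dimension. Suppose that a proper face omits $a$ intermediates and $b$ of the forms $S_i$. Its codimension is at least $a+b$. A site loses at most one unit of rank per omitted intermediate, plus one if both of its forms are omitted. If $b\ge1$, the total loss is at most $a+b-1$. If $b=0$ and one enzyme is omitted, the loss is at most $a$ and the codimension is $a+1$. If the whole prism is present, every reaction touches the face and nothing is lost. Thus Eq.~\eqref{face} holds, and controlling any one reaction generically gives $\rho=p+3$. Any $p+4$ activities are linearly related, and the number of independent ones reveals the number of sites.

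\textit{A network of deficiency one.} Reference~\cite{HFP} observed a violation of the three-term law in
\begin{equation}
\begin{gathered}
 2A\rightleftharpoons2B\rightleftharpoons2C\rightleftharpoons2D\rightleftharpoons A+B\rightleftharpoons2A,\\
 2A\rightleftharpoons2C,\qquad 2B\rightleftharpoons2D,
\end{gathered}
\end{equation}
with $2C\rightleftharpoons2D$ controlled. This network is a single module with $\delta=1$. Theorem~\ref{t2} shows that the violation is generic and that $\rho=3$. To see a four-term law explicitly, set the uncontrolled rate constants to one and let $\mathbf P$ keep the $A$ and $B$ components. Equation~\eqref{stat} becomes
\begin{align*}
 5\psi_{2A}&=2\psi_{2B}+2\psi_{2C}+\psi_{2D},\\
 6\psi_{2B}+2\psi_{A+B}&=3\psi_{2A}+2\psi_{2C}+3\psi_{2D},
\end{align*}
so that $9[A]^2=6[B]^2+2[C]^2+[A][B]$ for all $r_\pm$.

\textit{Hidden deficiency.} Two families show that neither the reduction nor Eq.~\eqref{face} can be dropped. In both, $i$ runs over a ring of length $p\ge3$, one ring reaction is controlled, $\ell=1$ and $\delta=p-1$. The first is an enzyme with two conformations,
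\begin{equation}
\begin{gathered}
 E+S_i\rightleftharpoons E+S_{i+1},\qquad E'+S_i\rightleftharpoons E'+S_{i+1},\\
 E+S_1\rightleftharpoons E'+S_1 .
\end{gathered}
\end{equation}
The last reaction is a frozen module, and reduction merges the two rings into one with $\bar\delta=0$. The three-term law thus holds at arbitrarily large deficiency. Complex balance would require the two rings to share a stationary distribution, which generically fails, so this case lies outside Refs.~\cite{HFP,AE}.

The second is a ring whose states catalyze the turnover of a product,
\begin{equation}\label{cat}
 A_i\rightleftharpoons A_{i+1},\qquad A_i\rightleftharpoons A_i+X .
\end{equation}
No module is frozen, but the facet formed by the $A_i+X$ has $s_\Pi-s_\Phi=p-2\ge1$ and violates Eq.~\eqref{face}. The ring is unaffected by $X$, so the functions $[A_i]$ span two dimensions, as do the $[A_i][X]$. Stationarity of $X$ equates a nonzero element of the first space to an element of the second, so $\rho\le3$. Theorem~\ref{t2} then gives $\rho=3$. For one linkage class, one controlled reaction and any $\bar\delta\ge1$, both ends of the range $3\le\rho\le\bar\delta+2$ are therefore attained.

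\textit{Outlook.} For one linkage class and one controlled reaction, $\rho$ can be read from a single sweep. Rescaling $x_i\to e^{\eta_i}x_i$ with $\boldsymbol\eta\perp\mathcal S$ multiplies all activities by a common factor, and modulo these rescalings a branch is a curve. Varying $r_+$ at fixed $r_-$ moves the state along it, since the same activity ratios cannot be stationary for two values of $r_+$. By part (iii) of the Lemma, the activity vectors along any continuous sweep of $r_+$, however short, already have rank $\rho$. Under Eq.~\eqref{face}, subtracting two gives the reduced deficiency. This statement concerns exact data, and the sweep length needed at a given noise level remains to be studied. With several linkage classes the conserved quantities should be varied as well.

The Lemma also bears on the question, raised in Ref.~\cite{HFP}, of what mutual linearity implies for species. Without frozen modules, parts (i) and (iii) show that generically every polynomial in the concentrations that vanishes on the stationary set is, after multiplication by a monomial, a polynomial combination of the entries of $\B\bpsi$. Since the relations~\eqref{law} span those entries, they generate every algebraic constraint on species that is independent of the control and of the initial state.

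We have not determined $\rho$ in general when $\bar\ell+\bar\delta\ge3$ and Eq.~\eqref{face} fails. As Eq.~\eqref{cat} shows, relations of a subnetwork can then reappear multiplied by monomials, and an exact count must include them. Irreversible networks also need a separate converse, because the proof of Eq.~\eqref{claim} uses each reaction together with its reverse.

\end{document}
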